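# The total variation flow on arbitrary metric measure spaces with $L^1$ data and rough time-dependent boundary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and an $L^1$ comparison principle for the Cauchy–Dirichlet problem for the total variation flow on any open set of finite measure in a metric measure space. No doubling condition, Poincaré inequality, completeness or boundary regularity is assumed. The initial datum and the source are merely integrable. The boundary values may depend on time, and the only hypothesis on them is that one comparison map exists. We also show that the problem is solvable in the energy class for all bounded boundary values of finite energy, with no regularity in time, if and only if the domain has finite perimeter.

## 1. Introduction

We study the problem formally written as
$$
\partial_tu-\operatorname{div}\frac{Du}{|Du|}=f\ \text{ in }\Omega\times(0,T),\qquad u=g\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0 .
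$$

### 1.1 Previous results

Buffa, Collins and Pacchiano Camacho [BCP], extending [BDM], proved existence and uniqueness of variational solutions on complete doubling spaces with a $(1,1)$-Poincaré inequality. They take $f=0$ and one time-independent datum $g=u_0\in BV(\Omega^*)\cap L^2(\Omega^*)$, where $\Omega\Subset\Omega^*$. The strongest related results known to us are the following.

* **Metric spaces.** Górny and Mazón [GM] treat $u_0\in L^2$ and time-independent boundary values in $L^1(\partial\Omega)$. They assume doubling, a Poincaré inequality, and a regular domain with a trace theory. They treat $L^1$ initial data for the Neumann problem. Collins [Co] treats time-dependent boundary values for growth exponents $p>1$. For time-independent convex functionals and $L^2$ data, semigroup theory [Br2] needs no geometric assumptions; see [AD] for the total variation on a general space.
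* **Time-dependent boundary values in $\mathbb R^N$.** Bögelein, Duzaar and Scheven [BDS] treat bounded Lipschitz domains, $u_0\in L^2$, and $g\in L^1_{w*}(0,T;BV)$ with $\partial_tg\in L^2$. Kinnunen and Scheven [KS] and Elenius [El] relate variational and weak solutions. The formulations in [El] do not presuppose time regularity, and come with stability and comparison results.
* **$L^1$ data in $\mathbb R^N$.** On Lipschitz domains, Andreu, Ballester, Caselles and Mazón [ABCM] treat $u_0\in L^1$ with time-independent boundary values. Latorre and Segura de León [LS] treat $u_0,f\in L^1$ with zero boundary values.

### 1.2 Setting

Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is positive and finite on balls. Let $\Omega\subset Y\subset X$ be open, with $\mu(Y)<\infty$. The set $Y$ plays the role of $\Omega^*$. Fix $0<T<\infty$ and put
$$Q_\tau=\Omega\times(0,\tau),\qquad Q=Q_T,\qquad Q^*=Y\times(0,T).$$
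Let $\delta(x)=\min\{1,\operatorname{dist}(x,Y\setminus\Omega)\}$, with $\delta=1$ if $\Omega=Y$.

For locally Lipschitz $u$, let $|\nabla u|$ be its minimal $1$-weak upper gradient. As in [Mi, BCP], the total variation of $u\in L^1(Y)$ is
$$
E(u)=\|Du\|(Y)=\inf\Big\{\liminf_i\int_Y|\nabla u_i|\,d\mu:\ u_i\in \mathrm{Lip}_{\rm loc}(Y),\ u_i\to u\text{ in }L^1(Y)\Big\}.
$$
By truncation, convergence in $L^1_{\rm loc}(Y)$ gives the same value. For $v\in L^1(Q^*)$ put $\mathcal E_\tau(v)=\int_0^\tau E(v(t))\,dt$ and $\mathcal E=\mathcal E_T$. Define
$$
\mathcal V=\{v\in L^1(Q^*):\mathcal E(v)<\infty\},\qquad \mathcal V_0=\{v\in\mathcal V: v=0\text{ a.e. in }Q^*\setminus Q\}.
$$
Then $\mathcal V$ is the space $L^1_w(0,T;BV(Y))$ of [BCP], whose weak measurability condition is automatic by Fubini's theorem.

A lateral datum is a function $g$ on $Q^*\setminus Q$. For $p\in\{1,2\}$, its *comparison maps* are
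$$
\mathcal A^p=\{v\in\mathcal V:\ v=g\text{ a.e. in }Q^*\setminus Q,\ \ v|_Q\in W^{1,p}(0,T;L^p(\Omega))\}.
$$
Time regularity is required only inside $Q$. We call $g$ *$p$-admissible* if $\mathcal A^p\neq\emptyset$. Without this condition the inequalities below would be vacuous.

Let $T_k(s)=(-k\vee s)\wedge k$ and $j_k(s)=\int_0^sT_k$.

**Definition.** Let $u\in L^1(Q^*)$ satisfy $u=g$ a.e. in $Q^*\setminus Q$.

1. $u$ is a *variational solution* if $u\in\mathcal V$, $u|_Q\in C([0,T];L^2(\Omega))$, and for all $v\in\mathcal A^2$ and $\tau\in[0,T]$,
$$
\tfrac12\int_\Omega(u-v)^2(\tau)+\mathcal E_\tau(u)\le \mathcal E_\tau(v)+\tfrac12\int_\Omega(u_0-v(0))^2+\iint_{Q_\tau}(f-\partial_tv)(u-v).\tag{V}
$$
2. $u$ is an *entropy solution* if $u|_Q\in C([0,T];L^1(\Omega))$, and for all $v\in\mathcal A^1$, $k>0$ and $\tau\in[0,T]$,
$$
\begin{aligned}
&\int_\Omega j_k(u-v)(\tau)+\mathcal E_\tau\big(v+T_k(u-v)\big)\\
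&\qquad\le\mathcal E_\tau(v)+\int_\Omega j_k(u_0-v(0))+\iint_{Q_\tau}(f-\partial_tv)\,T_k(u-v).
\end{aligned}\tag{E}
$$

Inequality (V) is that of [LT, BDM, BCP]. Inequality (E) is its truncated form, in the spirit of [B+, Pr]. As in [BCP], we call $u\in\mathcal V$ a *parabolic minimizer* if
$$
\iint_Qu\,\partial_t\varphi+\mathcal E(u)\le\mathcal E(u+\varphi)\tag{M}
$$
for every bounded Lipschitz $\varphi$ that vanishes outside $\{\delta\ge c\}\times[c,T-c]$ for some $c>0$.

### 1.3 Results

**Theorem A.** *Let $g$ be $1$-admissible, $u_0\in L^1(\Omega)$ and $f\in L^1(Q)$.*

1. *There is exactly one entropy solution $u$, and $u(0)=u_0$.*
2. *Let $\tilde u$ be the entropy solution for data $(\tilde g,\tilde u_0,\tilde f)$ of the same kind, with $g\le\tilde g$. Then for all $\tau\in[0,T]$,*
$$
\int_\Omega(u-\tilde u)_+(\tau)\le\int_\Omega(u_0-\tilde u_0)_++\iint_{Q_\tau}(f-\tilde f)_+ .
$$
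3. *If $g$ is $2$-admissible, $u_0\in L^2(\Omega)$ and $f\in L^2(Q)$, then there is exactly one variational solution, and it equals $u$. If $f=0$, it is a parabolic minimizer.*

For every $\Omega$, parts 1 and 2 apply to all $g\in L^1_w(0,T;BV(Y))$ with $\partial_tg\in L^1(Q)$. The existence and uniqueness theorem of [BCP] is the case $f=0$, $g(t)\equiv u_0$ of part 3; see the end of Section 6 for $T=\infty$. The choice $Y=\Omega$ gives the Neumann problem.

The next theorem determines when time regularity of $g$ can be dropped entirely.

**Theorem B.** *The following are equivalent.*

* (a) *$\Omega$ has finite perimeter in $Y$, that is, $E(\chi_\Omega)<\infty$.*
* (b) *Every bounded $g\in L^1_w(0,T;BV(Y))$ is $2$-admissible, so that all of Theorem A applies to it.*
* (c) *For every $\gamma\in C([0,T])$ there is a parabolic minimizer $u\in\mathcal V\cap L^2(Q^*)$ with $u(x,t)=\gamma(t)$ a.e. in $Q^*\setminus Q$.*

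**Corollary C.**

1. *Let $0<\alpha<1$ and $\int_\Omega\delta^{\alpha-1}d\mu<\infty$. Then every bounded $g$ on $Y\times[0,T]$ with $|g(x,t)-g(y,s)|\le C(d(x,y)+|t-s|^\alpha)$ is $1$-admissible.*
2. *Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. There is a unique entropy solution for all $u_0\in L^1(\Omega)$, $f\in L^1(Q)$ and boundary values $\phi\in L^1(\partial\Omega\times(0,T))$. For initial data in $L^2$ and a common source in $L^2$,*
$$
\sup_\tau\|u(\tau)-\tilde u(\tau)\|_{L^2(\Omega)}^2\le\|u_0-\tilde u_0\|_{L^2(\Omega)}^2+8\|\phi-\tilde\phi\|_{L^1(\partial\Omega\times(0,T))}.
$$

For example, on the von Koch snowflake, part 1 applies when $\alpha>\log4/\log3-1$. By Theorem B, some continuous datum $\gamma(t)$ on the snowflake has no solution in $\mathcal V\cap L^2(Q^*)$.

**What is new.** To our knowledge, Theorem A is the first result for this Dirichlet problem on metric spaces that allows either time-dependent boundary values or $L^1$ data. It allows both, with no geometric hypotheses. Even in $\mathbb R^N$, it is new in covering arbitrary open sets with time-dependent data, and in combining such data with $u_0,f\in L^1$. Theorem B also appears to be new in $\mathbb R^N$. The $L^2$ case of Corollary C(2) is close to [BDS, El], and we claim no priority for it. We do not address the description of solutions by vector fields given in [GM, KS, El].

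**The main difficulty.** Uniqueness requires approximating a map $u\in g+\mathcal V_0$ in energy by comparison maps. The usual candidate is $g+(u-g)_h$, where the subscript denotes mollification in time. It can fail, because $g_h$ need not converge to $g$ in the norm of $\mathcal V$, and here there are no traces with which to repair it. We instead mollify $u$ and cut it off between barriers $g-\eta^-$ and $g+\eta^+$. The functions $\eta^\pm$ are independent of time and vanish outside $\Omega$. We construct them in Proposition 3 by averaging an inequality for order statistics over time slices.

## 2. Lattice inequalities

We use the following facts for locally Lipschitz functions [BB, Chapters 1 and 2]. They need no doubling or Poincaré assumption.

* The map $u\mapsto|\nabla u|$ is subadditive and absolutely homogeneous.
* $|\nabla u|$ is at most the pointwise Lipschitz constant of $u$, almost everywhere.
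* *Locality:* $|\nabla u|=|\nabla v|$ a.e. on $\{u=v\}$.

It follows that $E$ is subadditive, absolutely homogeneous, zero on constants, and lower semicontinuous on $L^1(Y)$. In particular it is Borel and satisfies Jensen's inequality for Bochner integrals. By Fatou's lemma, $\mathcal E_\tau$ is lower semicontinuous on $L^1(Q^*)$. Since $X$ is separable, so is $L^1(Y)$. Bounded Lipschitz functions are dense in $L^1(Y)$ and $L^2(Y)$.

We write $\|a\|_{BV}=\|a\|_{L^1(Y)}+E(a)$ and $\|v\|_{\mathcal V}=\int_0^T\|v(t)\|_{BV}\,dt$. Let $BV_0$ be the set of $a\in BV(Y)$ that vanish a.e. outside $\Omega$.

**Lemma 1.** *Let $u,v,a_1,\dots,a_n\in L^1(Y)$, with $n\ge3$.*

(a) *If $-\infty\le\alpha\le0\le\beta\le\infty$ and $q=(\alpha\vee(u-v))\wedge\beta$, then*
$$E(u-q)+E(v+q)\le E(u)+E(v).\tag{1}$$
*In particular,*
$$E(u\wedge v)+E(u\vee v)\le E(u)+E(v),\qquad E(T_ku)+E(u-T_ku)\le E(u).\tag{2}$$

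(b) *Let $a_{(1)}\ge\dots\ge a_{(n)}$ be the pointwise decreasing rearrangement of $a_1,\dots,a_n$, and let $e_j=(a_j-\max_{i\ne j}a_i)_+$. Then*
$$\sum_{j=1}^nE(e_j)+\sum_{j=3}^nE(a_{(j)})\le\sum_{j=1}^nE(a_j).\tag{3}$$

*Proof.* All operations involved preserve local Lipschitz continuity and are continuous in $L^1$. Take optimal approximating sequences for the functions on the right. It then suffices to prove the inequalities a.e. for locally Lipschitz functions, with $|\nabla\cdot|$ in place of $E$.

(a) On $\{\alpha\le u-v\le\beta\}$ we have $(u-q,v+q)=(v,u)$. On each of $\{u-v<\alpha\}$ and $\{u-v>\beta\}$, the function $q$ is constant. Apply locality.

(b) Partition $Y$ into finitely many Borel sets, on each of which $a_{\sigma(1)}\ge\dots\ge a_{\sigma(n)}$ for a fixed permutation $\sigma$. On such a set, $a_{(j)}=a_{\sigma(j)}$, $e_{\sigma(1)}=a_{\sigma(1)}-a_{\sigma(2)}$, and the other $e_j$ vanish. Apply locality and $|\nabla(a_{\sigma(1)}-a_{\sigma(2)})|\le|\nabla a_{\sigma(1)}|+|\nabla a_{\sigma(2)}|$. ∎

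We say that $v_n\to v$ *strictly* in $\mathcal V$ if $v_n\to v$ in $L^1(Q^*)$ and $\mathcal E(v_n)\to\mathcal E(v)$.

**Lemma 2.** *Let $v_n\to v$ and $w_n\to w$ strictly in $\mathcal V$. Then $\mathcal E_\tau(v_n)\to\mathcal E_\tau(v)$ uniformly in $\tau$. Moreover, $v_n\vee w_n\to v\vee w$ and $v_n\wedge w_n\to v\wedge w$ strictly.*

*Proof.* Every subsequence has a further subsequence with $v_n(t)\to v(t)$ in $L^1(Y)$ for a.e. $t$. Along it, $\int_0^T(E(v)-E(v_n))_+\,dt\to0$ by lower semicontinuity and dominated convergence. Since $\mathcal E(v_n)\to\mathcal E(v)$, we obtain $\int_0^T|E(v_n)-E(v)|\,dt\to0$. This proves the first assertion.

**The second assertion is claimed, and used, only when the limits are ordered: $v\le w$ or $w\le v$ a.e.** In that case (2) gives
$$
\limsup_n\big[\mathcal E(v_n\vee w_n)+\mathcal E(v_n\wedge w_n)\big]\le\mathcal E(v)+\mathcal E(w)=\mathcal E(v\vee w)+\mathcal E(v\wedge w).
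$$
Each of the two terms is lower semicontinuous, so each converges. ∎

## 3. Approximation by comparison maps

**Proposition 3 (time-independent barriers).** *Let $0\le w\in\mathcal V_0$. There are bounded $\eta_n\in BV_0$ with $\eta_n\ge n\delta$ and $\|(w-\eta_n)_+\|_{\mathcal V}\to0$.*

*Proof.* **Step 1.** We show that for each $\varepsilon>0$ there are a bounded $0\le\zeta\in BV_0$ and a function $0\le\psi\in\mathcal V$ with
$$w\le\zeta+\psi,\qquad\|\psi\|_{\mathcal V}\le\varepsilon.\tag{4}$$

Give $BV(Y)$ the metric $\|a-a'\|_{L^1}+|E(a)-E(a')|$. It is then a subspace of $L^1(Y)\times\mathbb R$, hence separable, and $t\mapsto w(t)$ is measurable into it.

Fix $n\ge3$. If $a_1,\dots,a_n\to a$ in $L^1$, then $a_{(j)}\to a$ and $e_j\to0$ in $L^1$. By lower semicontinuity, each $a\in BV(Y)$ therefore has an open neighbourhood $U_a$ such that, for all $a_1,\dots,a_n\in U_a$ and all $j$,
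$$
|E(a_j)-E(a)|\le\tfrac1n,\qquad E(a_{(j)})\ge E(a)-\tfrac1n,\qquad\|e_j\|_{L^1}\le\tfrac1n .
$$
For such tuples, (3) gives
$$\sum_{j=1}^n\|e_j\|_{BV}\le2E(a)+3\le2E(a_1)+4.\tag{5}$$

Countably many of the sets $U_a$ cover $BV(Y)$. So, up to a null set, $(0,T)$ is a disjoint union of at most countably many sets $I_\nu$ of positive measure, each with $w(I_\nu)\subset U_a\cap BV_0$ for some $a$.

Put $a_j=w(t_j)$ in (5) and integrate over $(t_1,\dots,t_n)\in I_\nu^n$. By symmetry, the $n$ terms on the left have the same integral. By Fubini's theorem we can thus choose $t_2,\dots,t_n\in I_\nu$ such that $\zeta^\nu=\max_{i\ge2}w(t_i)\in BV_0$ satisfies
$$
\int_{I_\nu}\|(w(t)-\zeta^\nu)_+\|_{BV}\,dt\le\frac1n\int_{I_\nu}\big(2E(w(t))+4\big)\,dt .
$$
Choose $R$ with $\sum_{\nu>R}\int_{I_\nu}\|w(t)\|_{BV}\,dt\le1/n$. Put $\zeta=\max_{\nu\le R}\zeta^\nu$. Put $\psi(t)=(w(t)-\zeta^\nu)_+$ for $t\in I_\nu$ with $\nu\le R$, and $\psi(t)=w(t)$ otherwise. Then
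$$w\le\zeta+\psi,\qquad\|\psi\|_{\mathcal V}\le(2\mathcal E(w)+4T+1)/n .$$
By (2) and lower semicontinuity, $\|\zeta-T_M\zeta\|_{BV}\to0$ as $M\to\infty$. Replace $\zeta$ by $T_M\zeta$ and add the difference to $\psi$. Taking $n$ and then $M$ large gives (4).

**Step 2.** Let $\zeta_n,\psi_n$ satisfy (4) with $\varepsilon=1/n$. Choose $\eta_n$ that minimizes $E$, up to an error $1/n$, in the class
$$\{\eta\in BV_0:\eta\ge2\zeta_n+n\delta\}.$$
By truncation we may take $\eta_n$ bounded. For $a\in BV_0$, the function $a\vee\eta_n$ lies in this class, so (2) gives $E(a\wedge\eta_n)\le E(a)+1/n$. Hence
$$E((a-\eta_n)_+)=E(a-a\wedge\eta_n)\le2E(a)+1/n.\tag{6}$$

Let $w_n=w\wedge2\psi_n\in\mathcal V_0$. Since $2\psi_n\to0$ strictly and $0\le w$, Lemma 2 gives $\|w_n\|_{\mathcal V}\to0$.

Where $w>\eta_n$ we have $\zeta_n<w/2$, so (4) gives $w\le2\psi_n$, that is, $w_n=w$. Therefore $(w-\eta_n)_+=(w_n-\eta_n)_+$ a.e. Applying (6) on time slices gives
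$$\|(w-\eta_n)_+\|_{\mathcal V}\le2\|w_n\|_{\mathcal V}+T/n\to0.\qquad∎$$

From now on, if $g$ is $p$-admissible, we extend it to an element of $\mathcal A^p$, still called $g$. The definitions of solution do not depend on the extension. The symbols $g(0)$ and $\partial_tg$ refer to $g|_Q$.

**Proposition 4 (recovery sequences).** *Let $g\in\mathcal A^p$. Let $m\in g+\mathcal V_0$ with $m|_Q\in L^p(Q)$, and let $m_0\in L^p(\Omega)$. Suppose that $|m-g|\le l$ and $|m_0-g(0)|\le l$, where $l\in(0,\infty]$. Then there are $v_n\in\mathcal A^p$ with $|v_n-g|\le l$ such that:*

* *$v_n\to m$ strictly and in $L^p(Q)$, and $v_n(0)\to m_0$ in $L^p(\Omega)$;*
* *for every function $S$ on $Q$ with $S\,(m-v_n)\ge0$,*
$$-\partial_tv_n\,S\le|\partial_tg|\,|S|\quad\text{a.e. in }Q.\tag{7}$$

*Proof.* Let $w=m-g$. Apply Proposition 3 to $w_+$ and $w_-$, obtaining $\eta_n^+$ and $\eta_n^-$. Replace $\eta_n^\pm$ by $\eta_n^\pm\wedge l$. This does not change $(w_\pm-\eta_n^\pm)_+$. Define
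$$
\Pi_n(y)=\big(y\vee(g-\eta_n^-)\big)\wedge(g+\eta_n^+),\qquad \rho_n^\pm=(w_\pm-\eta_n^\pm)_+ .
$$
Then $\|\rho_n^\pm\|_{\mathcal V}\to0$ and $m-\Pi_n(m)=\rho_n^+-\rho_n^-$. Also $|m-\Pi_n(m)|\le(|w|-n\delta)_+$, so $\Pi_n(m)\to m$ in $L^p(Q)$.

Choose bounded Lipschitz functions $b_n$ on $Y$ with $b_n\to m_0$ in $L^p(\Omega)$. For fixed $n$, use the standard exponential mollification, as in [BDM, BCP]:
$$
m_h(t)=e^{-t/h}b_n+\frac1h\int_0^te^{(s-t)/h}m(s)\,ds,\qquad\partial_tm_h=\frac{m-m_h}h .
$$
As $h\to0$, we have $m_h\to m$ in $L^1(Q^*)$ and in $L^p(Q)$. Jensen's inequality gives $\mathcal E(m_h)\le\mathcal E(m)+hE(b_n)$.

We estimate the energy of $\Pi_n(m_h)$. Write $\underline g=g-\eta_n^-$, $\overline g=g+\eta_n^+$ and $y_h=m_h\vee\underline g$. Two applications of (2) give
$$
\mathcal E(\Pi_n(m_h))\le\mathcal E(m_h)+\big[\mathcal E(\underline g)-\mathcal E(m_h\wedge\underline g)\big]+\big[\mathcal E(\overline g)-\mathcal E(y_h\vee\overline g)\big].
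$$
As $h\to0$, we have $m_h\wedge\underline g\to\underline g-\rho_n^-$ and $y_h\vee\overline g\to\overline g+\rho_n^+$ in $L^1(Q^*)$. Lower semicontinuity and the triangle inequality give
$$
\limsup_{h\to0}\mathcal E(\Pi_n(m_h))\le\mathcal E(m)+\mathcal E(\rho_n^-)+\mathcal E(\rho_n^+).
$$
For sufficiently small $h_n$, the maps $v_n=\Pi_n(m_{h_n})$ therefore converge to $m$ in $L^p(Q)$ and satisfy $\limsup\mathcal E(v_n)\le\mathcal E(m)$. They equal $g$ outside $Q$, so by lower semicontinuity they converge strictly. Since $W^{1,p}(0,T;L^p(\Omega))$ is a lattice, $v_n\in\mathcal A^p$. Clearly $|v_n-g|\le l$. Moreover,
$$|v_n(0)-m_0|\le|b_n-m_0|+(|m_0-g(0)|-n\delta)_+\to0\quad\text{in }L^p(\Omega).$$

At each point, $v_n$ equals $m_{h_n}$ or one of the two barriers, and time derivatives agree a.e. on coincidence sets. Thus a.e. in $Q$, either $\partial_tv_n=(m-v_n)/h_n$ or $\partial_tv_n=\partial_tg$. In both cases (7) holds. ∎

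## 4. The uniqueness estimate

Fix $g\in\mathcal A^1$. For $\varepsilon\ge0$, call $u$ an *$\varepsilon$-solution* if it satisfies the definition of entropy solution with $k\varepsilon$ added to the right side of (E). Taking $v=g$ shows that then $T_k(u-g)\in\mathcal V_0$ for every $k$.

The next proof is a truncated version of the classical midpoint argument for parabolic variational inequalities (see [Br1]).

**Lemma 5.** *Let $u$ be an $\varepsilon$-solution and $\tilde u$ an $\tilde\varepsilon$-solution with the same data. If $\tilde u-g$ is bounded, then*
$$\|u(\tau)-\tilde u(\tau)\|_{L^1(\Omega)}\le\varepsilon+\tilde\varepsilon\quad\text{for all }\tau\in[0,T].$$

*Proof.* Write $w=u-g$ and $\tilde w=\tilde u-g$, with $|\tilde w|\le L$. Fix $k>0$, let $l=L+k$, and put
$$
m=g+T_l\Big(\frac{w+\tilde w}2\Big)=g+T_l\Big(\frac{T_{2l+L}w+\tilde w}2\Big)\in g+\mathcal V_0 .
$$
Define $S(y)=T_k(u-y)+T_k(\tilde u-y)$. We claim that $S(m)=0$.

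* Where $|w+\tilde w|\le2l$, we have $u-m=-(\tilde u-m)$.
* Where $w+\tilde w>2l$, we have $u-m=w-l>l-\tilde w\ge k$ and $\tilde u-m=\tilde w-l\le-k$.
* The case $w+\tilde w<-2l$ is symmetric.

This proves the claim.

Take $v_n$ from Proposition 4 for this $m$, with $p=1$, $m_0=u_0$ and no bound imposed. Put $S_n=S(v_n)$. Since $S$ is nonincreasing and $2$-Lipschitz in $y$,
$$S_n\,(m-v_n)\ge0,\qquad|S_n|\le\min\{2k,\,2|m-v_n|\}.$$

Add the inequalities for $u$ and $\tilde u$ with $v=v_n$. Use that $j_k$ is even and convex, that $\mathcal E_\tau$ is subadditive, and (7). This gives
$$
\begin{aligned}
2\int_\Omega j_k\Big(\frac{u-\tilde u}2\Big)(\tau)+\mathcal E_\tau(2v_n+S_n)\le{}&2\mathcal E_\tau(v_n)+2\int_\Omega j_k(u_0-v_n(0))\\
&+\iint_Q(|f|+|\partial_tg|)|S_n|+k(\varepsilon+\tilde\varepsilon).
\end{aligned}
$$
Both integrals on the right tend to zero. Since $2v_n+S_n\to2m$ in $L^1(Q^*)$,
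$$\liminf_n\mathcal E_\tau(2v_n+S_n)\ge2\mathcal E_\tau(m)=\lim_n2\mathcal E_\tau(v_n).$$
Hence $2\int_\Omega j_k((u-\tilde u)/2)(\tau)\le k(\varepsilon+\tilde\varepsilon)$. Divide by $k$ and let $k\to0$, using $j_k(s)/k\to|s|$. ∎

## 5. Existence and comparison

Lemma 5 needs approximate solutions at bounded distance from $g$. We impose this bound as a constraint and show that the resulting error is small.

**Proposition 6.** *Let $g\in\mathcal A^1$, and suppose that $w_0=u_0-g(0)$ and $F=f-\partial_tg$ are bounded. There is a constant $C$ such that, for every $L>\|w_0\|_\infty$, there is a $(C/L)$-solution $u$ with $|u-g|\le L$ and $u(0)=u_0$.*

*Proof.* Functions on $Q$ are extended by zero to $Q^*$. Put
$$K=\{z\in L^2(Q):|z|\le L\},\qquad\Phi_\tau(z)=\mathcal E_\tau(g+z).$$

**Step 1: Yosida approximation.** For $0<\lambda\le1$ and $w\in L^2(Q)$, let $J_\lambda w$ be the minimizer over $z\in K$ of
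$$\Phi_T(z)+\frac1{2\lambda}\|z-w\|_{L^2(Q)}^2 .$$
This is the proximal map of a proper, convex, lower semicontinuous functional, so it is well defined and $1$-Lipschitz [Br2]. By Young's convolution inequality, the map
$$
w\mapsto e^{-t/\lambda}w_0+\frac1\lambda\int_0^te^{(s-t)/\lambda}(J_\lambda w+\lambda F)(s)\,ds
$$
is a contraction of $L^2(Q)$, with constant $1-e^{-T/\lambda}$. Let $w_\lambda$ be its fixed point. Put $z_\lambda=J_\lambda w_\lambda$ and $\xi_\lambda=(w_\lambda-z_\lambda)/\lambda$. Then
$$
\partial_tw_\lambda+\xi_\lambda=F,\qquad w_\lambda(0)=w_0,\qquad|w_\lambda|\le L+\|F\|_\infty .\tag{8}
$$
Apply the optimality condition for $z_\lambda$ to the competitor equal to $y$ for $t<\tau$ and to $z_\lambda$ for $t>\tau$. This gives
$$
\Phi_\tau(z_\lambda)+\iint_{Q_\tau}\xi_\lambda(y-z_\lambda)\le\Phi_\tau(y)\qquad(y\in K,\ 0\le\tau\le T).\tag{9}
$$

Suppose that $y\in K$ and $v=g+y\in\mathcal A^1$. Multiply (8) by $w_\lambda-y=\lambda\xi_\lambda+(z_\lambda-y)$ and use (9):
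$$
\begin{aligned}
&\tfrac12\|(w_\lambda-y)(\tau)\|_2^2+\Phi_\tau(z_\lambda)+\lambda\iint_{Q_\tau}\xi_\lambda^2\\
&\qquad\le\tfrac12\|w_0-y(0)\|_2^2+\Phi_\tau(y)+\iint_{Q_\tau}(f-\partial_tv)(w_\lambda-y).
\end{aligned}\tag{10}
$$
The choice $y=0$ bounds $\sup_\tau\|w_\lambda(\tau)\|_2$, $\Phi_T(z_\lambda)$ and $\lambda\|\xi_\lambda\|_{L^2(Q)}^2$, independently of $L$ and $\lambda$. Also $\xi_\lambda z_\lambda\le\xi_\lambda w_\lambda=Fw_\lambda-\frac12\partial_tw_\lambda^2$. Hence there is $C$, independent of $L$, $\lambda$ and $\tau$, such that
$$
\Phi_T(z_\lambda)\le C,\qquad\|w_\lambda-z_\lambda\|_{L^2(Q)}^2\le C\lambda,\qquad\mathcal E(g)+\iint_{Q_\tau}\xi_\lambda z_\lambda\le C.\tag{11}
$$

**Step 2: strong convergence.** Every sequence $\lambda\to0$ has a subsequence along which $w_\lambda\to w$ weakly\* in $L^\infty(Q)$. We work along it. By (11), $z_\lambda\to w$ weakly in $L^2(Q)$. By convexity and lower semicontinuity, $w\in K$ and $\Phi_\tau(w)\le\liminf\Phi_\tau(z_\lambda)$. So $u=g+w$ belongs to $g+\mathcal V_0$.

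Take $v_n=g+y_n$ from Proposition 4 with $p=1$, $m=u$, $m_0=u_0$ and $l=L$. Insert $y_n$ in (10), let $\lambda\to0$, and use (7) with $S=u-v_n$. For every $\tau$ we obtain
$$\limsup_{\lambda\to0}\tfrac12\|(w_\lambda-y_n)(\tau)\|_2^2\le r_n,$$
where
$$
r_n=\tfrac12\|u_0-v_n(0)\|_2^2+\sup_\tau|\mathcal E_\tau(v_n)-\mathcal E_\tau(u)|+\iint_Q(|f|+|\partial_tg|)|u-v_n| .
$$
The functions $u-v_n$ and $u_0-v_n(0)$ are bounded by $2L$ and tend to zero in $L^1$. Together with Lemma 2, this gives $r_n\to0$.

Thus $w_\lambda(\tau)$ is Cauchy in $L^2(\Omega)$ for every $\tau$. By bounded convergence, its limit is a representative of $w$, and $w_\lambda,z_\lambda\to w$ in $L^2(Q)$. Moreover $\sup_\tau\|(w-y_n)(\tau)\|_2^2\le2r_n$. Hence $u|_Q\in C([0,T];L^1(\Omega))$, and $u(0)=u_0$.

**Step 3: the truncated inequality.** Let $v=g+y\in\mathcal A^1$ be arbitrary. Put
$$q=T_k(z_\lambda-y),\qquad\theta=\frac L{L+k},\qquad G(z)=\Phi_\tau(z)-\iint_{Q_\tau}\xi_\lambda z .$$
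Then $\theta(z_\lambda-q)\in K$. By (9) and convexity,
$$G(z_\lambda)\le\theta G(z_\lambda-q)+(1-\theta)G(0).$$
Since $(1-\theta)/\theta=k/L$, (11) gives
$$G(z_\lambda)-G(z_\lambda-q)\le\frac kL\big(G(0)-G(z_\lambda)\big)\le\frac{Ck}L .$$
Combining this with (1), we find
$$
\Phi_\tau(y+q)-\Phi_\tau(y)\le\Phi_\tau(z_\lambda)-\Phi_\tau(z_\lambda-q)\le\iint_{Q_\tau}\xi_\lambda q+\frac{Ck}L .
$$
Since $w_\lambda-z_\lambda=\lambda\xi_\lambda$ and $T_k$ is nondecreasing, $\xi_\lambda q\le\xi_\lambda T_k(w_\lambda-y)$. By (8), $\xi_\lambda=f-\partial_tv-\partial_t(w_\lambda-y)$. Therefore
$$
\begin{aligned}
&\int_\Omega j_k(w_\lambda-y)(\tau)+\Phi_\tau\big(y+T_k(z_\lambda-y)\big)\\
&\qquad\le\Phi_\tau(y)+\int_\Omega j_k(w_0-y(0))+\iint_{Q_\tau}(f-\partial_tv)T_k(w_\lambda-y)+\frac{Ck}L .
\end{aligned}
$$
Let $\lambda\to0$, using Step 2 and lower semicontinuity. This shows that $u$ is a $(C/L)$-solution. ∎

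### Proof of Theorem A(1)

Put
$$u_0^i=g(0)+T_i(u_0-g(0)),\qquad f^i=\partial_tg+T_i(f-\partial_tg).$$
Proposition 6, with $L=L_i$ large, gives a $(1/i)$-solution $u^i$ for the data $(u_0^i,f^i)$, with $u^i-g$ bounded. Since $j_k$ is $k$-Lipschitz and $|T_k|\le k$, the map $u^i$ is an $\varepsilon_i$-solution for $(u_0,f)$, where
$$\varepsilon_i=1/i+\|u_0^i-u_0\|_{L^1(\Omega)}+\|f^i-f\|_{L^1(Q)}\to0 .$$
By Lemma 5, $(u^i)$ is Cauchy in $C([0,T];L^1(\Omega))$. Its limit $u$ satisfies $u(0)=u_0$, and it satisfies (E) by lower semicontinuity.

If $u'$ is any entropy solution, Lemma 5 gives $\sup_\tau\|u'(\tau)-u^i(\tau)\|_{L^1(\Omega)}\le\varepsilon_i$. Hence $u'=u$. ∎

### Proof of Theorem A(2)

We use the truncation argument for completely accretive operators [BC]. Replacing the extension $g$ by $g\wedge\tilde g$, we may assume that $g\le\tilde g$ on all of $Q^*$. Run the construction for both sets of data, with the same $L=L_i$ and a common sequence $\lambda\to0$. Write $U=g+w_\lambda$ and $Z=g+z_\lambda$, and define $\tilde U,\tilde Z$ likewise.

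The function $q=(Z-\tilde Z)_+\wedge k$ vanishes outside $Q$. Where $q>0$,
$$g-L\le\tilde Z\le Z-q\le g+L,\qquad\tilde g-L\le\tilde Z+q\le Z\le\tilde g+L .$$
So $z_\lambda-q$ and $\tilde z_\lambda+q$ belong to $K$. Insert them in the respective inequalities (9), add, and use (1). This gives
$$\iint_{Q_\tau}(\xi_\lambda-\tilde\xi_\lambda)\,q\ge0 .$$
Now $\lambda(\xi_\lambda-\tilde\xi_\lambda)=(U-\tilde U)-(Z-\tilde Z)$. Dividing by $k$ and letting $k\to0$, we obtain
$$\iint_{Q_\tau}(Z-\tilde Z)_+\le\iint_{Q_\tau}(U-\tilde U)_+ .\tag{12}$$
By (8),
$$\partial_t(U-\tilde U)=f^i-\tilde f^i+\lambda^{-1}\big[(Z-\tilde Z)-(U-\tilde U)\big].$$
Multiply by $\chi_{\{U>\tilde U\}}$, integrate over $Q_\tau$, and use (12):
$$
\int_\Omega(U-\tilde U)_+(\tau)\le\int_\Omega(u_0^i-\tilde u_0^i)_++\iint_{Q_\tau}(f^i-\tilde f^i)_+ .
$$
Let $\lambda\to0$ and then $i\to\infty$. ∎

## 6. Square-integrable data: proof of Theorem A(3)

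Let $g\in\mathcal A^2$, $u_0\in L^2(\Omega)$ and $f\in L^2(Q)$. For any sequence from Proposition 4 with $p=2$, inequality (7) gives
$$
\sup_\tau\iint_{Q_\tau}(f-\partial_tv_n)(m-v_n)\le\iint_Q(|f|+|\partial_tg|)|m-v_n|\to0 .\tag{13}
$$

**The entropy solution is a variational solution.** Let $M_k=\max_\tau\int_\Omega j_k(u-g)(\tau)$, which is finite. We have $T_k(s)^2\le2j_k(s)\le s^2$. So (E) with $v=g$ gives
$$
\int_\Omega j_k(u-g)(\tau)+\mathcal E_\tau\big(g+T_k(u-g)\big)\le C+C\sqrt{M_k},
$$
with $C$ independent of $k$ and $\tau$. Thus $M_k$ is bounded. Letting $k\to\infty$ gives $\sup_\tau\|u(\tau)\|_{L^2(\Omega)}<\infty$ and $u\in\mathcal V$.

For $v\in\mathcal A^2$, let $k\to\infty$ in (E). Monotone convergence, lower semicontinuity and dominated convergence yield (V).

Now test (V) with a recovery sequence for $m=u$ and $m_0=u_0$. By Lemma 2 and (13), $\sup_\tau\|(u-v_n)(\tau)\|_2\to0$. Hence $u|_Q\in C([0,T];L^2(\Omega))$.

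**Uniqueness and stability.** Let $u$ be any variational solution. Let $\tilde u$ lie in the same class, with the same $g$ and $f$. Suppose that $\tilde u$ satisfies (V) with initial datum $\tilde u_0\in L^2(\Omega)$ and with a constant $\kappa\ge0$ added on the right.

Test both inequalities with a recovery sequence for $m=(u+\tilde u)/2$ and $m_0=(u_0+\tilde u_0)/2$, and add them. By convexity,
$$
\begin{aligned}
\tfrac14\|(u-\tilde u)(\tau)\|_2^2+2\mathcal E_\tau(m)\le{}&2\mathcal E_\tau(v_n)+\tfrac12\|u_0-v_n(0)\|_2^2+\tfrac12\|\tilde u_0-v_n(0)\|_2^2\\
&+2\iint_{Q_\tau}(f-\partial_tv_n)(m-v_n)+\kappa .
\end{aligned}
$$
Letting $n\to\infty$ and using (13) gives
$$\|(u-\tilde u)(\tau)\|_2^2\le\|u_0-\tilde u_0\|_2^2+4\kappa .\tag{14}$$
The case $\kappa=0$, $\tilde u_0=u_0$ is uniqueness.

**Minimality.** Let $f=0$, and let $\varphi$ be as in (M). Test (V) at $\tau=T$ with a recovery sequence for $m=u+\varphi$ and $m_0=u_0$. We have
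$$
-\iint_Q\partial_tv_n\,(u-v_n)=-\iint_Q\partial_tv_n\,(m-v_n)-\iint_Qv_n\,\partial_t\varphi .
$$
By (13) and $\iint_Q\varphi\,\partial_t\varphi=0$, the upper limit of this expression is at most $-\iint_Qu\,\partial_t\varphi$. Since $\mathcal E(v_n)\to\mathcal E(u+\varphi)$, inequality (M) follows. ∎

**Global solutions.** Let $T'<T$. A comparison map $v$ on $(0,T')$ extends to one on $(0,T)$: extend $v-g$ evenly and $2T'$-periodically in time. Solutions therefore restrict to solutions on shorter intervals. If the hypotheses hold for every finite $T$, uniqueness gives a unique solution on $(0,\infty)$.

## 7. Proofs of Theorem B and Corollary C

### Proof of Theorem B

**(a)⇒(b).** Let $|g|\le M$ and $\chi=1-\chi_\Omega$. By (2), the map $(g\wedge M\chi)\vee(-M\chi)$ lies in $\mathcal V$. It equals $g$ outside $Q$ and vanishes in $Q$, so it belongs to $\mathcal A^2$.

**(b)⇒(c).** Apply Theorem A(3) with $g(x,t)=\gamma(t)$, $u_0=0$ and $f=0$.

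**(c)⇒(a).** Suppose that $E(\chi_\Omega)=\infty$. On $L^2(Y)$, the functional $E$ is even, sublinear and lower semicontinuous. By the Hahn–Banach theorem it is the supremum of its continuous linear minorants. So there are $\xi_n\in L^2(Y)$ with
$$
\Big|\int_Y\xi_na\Big|\le E(a)\quad\text{for all }a\in L^2(Y),\qquad\int_\Omega\xi_n\ge4^n .
$$
Choose bounded Lipschitz functions $\phi_n$, each vanishing on a set $\{\delta<c_n\}$ with $c_n>0$, such that $\|\phi_n-\xi_n\|_{L^2(\Omega)}\le1$. Choose distinct positive frequencies $\omega_n\in\frac{2\pi}T\mathbb N$ with $\omega_n\ge E(\phi_n)$. Define the continuous function
$$\gamma(t)=\sum_{n\ge1}2^{-n}\cos\omega_nt .$$

Let $u$ be as in (c), and put
$$U_n=\frac2T\int_0^Tu(t)\cos\omega_nt\,dt .$$
Then $U_n=2^{-n}$ a.e. on $Y\setminus\Omega$. By Jensen's inequality, $E(U_n)+\|U_n\|_{L^2(Y)}\le C$, with $C$ independent of $n$.

Applying (M) to $\pm\varphi$ gives $|\iint_Qu\,\partial_t\varphi|\le\mathcal E(\varphi)$. By density this holds for $\varphi=\phi_n(x)\beta(t)$ with any $\beta\in W_0^{1,2}(0,T)$. The choice $\beta(t)=\omega_n^{-1}\sin\omega_nt$ gives
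$$\Big|\int_\Omega\phi_nU_n\Big|\le\frac{2E(\phi_n)}{\omega_n}\le2 .$$
Consequently,
$$
2^n\le2^{-n}\int_\Omega\xi_n=\int_Y\xi_n(2^{-n}-U_n)+\int_\Omega\xi_nU_n\le E(U_n)+\|U_n\|_{L^2(Y)}+2\le C+2
$$
for all $n$. This is a contradiction. ∎

### Proof of Corollary C

(1) Put $g(\cdot,t)=g(\cdot,T)$ for $t>T$, and let
$$G(x,t,r)=\frac1r\int_t^{t+r}g(x,s)\,ds .$$
Then $G$ is uniformly Lipschitz in $x$, and $|\partial_tG|+|\partial_rG|\le Cr^{\alpha-1}$. Let $v=G(x,t,\delta(x))$ in $Q$ and $v=g$ outside $Q$. Then $|\partial_tv|\le C\delta^{\alpha-1}\in L^1(Q)$.

The maps $v_\varepsilon=G(x,t,\delta(x)\vee\varepsilon)$ converge uniformly to $v$ as $\varepsilon\to0$. They are Lipschitz in $x$, with pointwise Lipschitz constant at most $C(1+\delta^{\alpha-1})$ in $\Omega$ and at most $C$ outside $\Omega$. By lower semicontinuity $\mathcal E(v)<\infty$. Thus $v\in\mathcal A^1$.

(2) Let $Y$ be a ball containing $\overline\Omega$. By Gagliardo's theorem [Ga], the trace operator $W^{1,1}(Y\setminus\overline\Omega)\to L^1(\partial\Omega)$ is onto. A bounded linear surjection of Banach spaces induces a surjection of their Bochner $L^1$ spaces. Hence $\phi$ is the trace of some $g\in L^1(0,T;W^{1,1}(Y\setminus\overline\Omega))$.

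If $v\in BV(\Omega)$ is extended by $g(t)$, then [AFP, Corollary 3.89] gives
$$
E(v)=|Dv|(\Omega)+\int_{\partial\Omega}|v-\phi(t)|\,d\mathcal H^{N-1}+\int_{Y\setminus\overline\Omega}|\nabla g(t)|\,dx .
$$
In particular, the extension of $g$ by zero in $Q$ lies in $\mathcal A^2$, so Theorem A applies. The last term cancels in (V) and (E), so the solution depends on $g$ only through $\phi$.

The restrictions to $Q$ of the comparison maps do not depend on $\phi$. Replacing $\tilde\phi$ by $\phi$ changes each of the two boundary terms in (V) by at most $\|\phi-\tilde\phi\|_{L^1}$. So $\tilde u|_Q$, extended by $g$, satisfies (V) with error $\kappa=2\|\phi-\tilde\phi\|_{L^1}$. The estimate follows from (14). ∎
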